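\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Diophantine exponents of lattices and \\ integer angles of Klein polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{nondiv}{Nondivergence theorem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
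\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\starv}{\textup{St}_{\vec v}}

\begin{document}

\maketitle

\begin{abstract}
  The irrationality exponent of a number is determined by the growth of its partial quotients. We extend this equality to lattices of arbitrary dimension, with the partial quotients replaced by suitably defined integer angles at the vertices of Klein polyhedra. We also find, in every dimension, the fastest possible growth of the determinants of edge stars for a lattice with a given Diophantine exponent. Along the way we answer two questions of Bigushev and German.
\end{abstract}

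\section{Introduction}

\paragraph{Irrationality exponent.}

The convergents $p_n/q_n$ of an irrational number $\theta=[a_0;a_1,a_2,\ldots]$ satisfy
\begin{equation}\label{eq:perron}
  a_{n+1}<\frac1{q_n|q_n\theta-p_n|}<a_{n+1}+2.
\end{equation}
Much of the theory of continued fractions rests on this two-sided estimate. It characterizes badly approximable numbers, it links Khintchine's theorem to that of Borel and Bernstein, and it gives the formula
\begin{equation}\label{eq:mu}
  \mu(\theta)=2+\limsup_{n\to\infty}\frac{\log a_{n+1}}{\log q_n}
\end{equation}
for the irrationality exponent. Our aim is to carry \eqref{eq:perron} and \eqref{eq:mu} over to arbitrary dimension.

\paragraph{Klein polyhedra.}

Let $\La\subset\R^d$, $d\geq2$, be a lattice of covolume $1$. We call it \emph{irrational} if it has no nonzero points in the coordinate hyperplanes. For each of the $2^d$ orthants, the convex hull of the nonzero lattice points lying in it is a \emph{Klein polyhedron} of $\La$. For irrational $\La$ these sets are generalized polyhedra, that is, they meet every polytope in a polytope \cite{moussafir}. We write $\cV$ for the set of all their vertices.

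Let $\vec v\in\cV$, and let $\vec r_1,\ldots,\vec r_k$ be the primitive lattice vectors pointing from $\vec v$ along the edges. The union $\starv$ of these edges is the \emph{edge star} of $\vec v$. Following German \cite{german_2007}, put
\[
  \det\starv=\sum_{i_1<\ldots<i_d}|\det(\vec r_{i_1},\ldots,\vec r_{i_d})|.
\]
For $d=2$ the vertices correspond to convergents, and $\det\starv$, known as the integer angle at $\vec v$, is the next partial quotient (see \cite{karpenkov}).

\paragraph{Diophantine exponent of a lattice.}

Let $|\cdot|$ be the sup-norm, and let $\Pi(\vec x)=|x_1\cdots x_d|^{1/d}$. For irrational $\La$ set
\[
  \omega(\La)=\limsup_{\substack{\vec x\in\La \\ |\vec x|\to\infty}}\frac{\log\big(\Pi(\vec x)^{-1}\big)}{\log|\vec x|}\,,
  \qquad
  \delta(\La)=\limsup_{\substack{\vec v\in\cV \\ |\vec v|\to\infty}}\frac{\log(\det\starv)}{\log|\vec v|}\,.
\]
The first quantity is the \emph{Diophantine exponent} of $\La$ \cite{german_2017}. It vanishes for almost every lattice \cite{skriganov} and takes every value in $[0,\infty]$ \cite{moshchevitin}. In the plane, \eqref{eq:mu} becomes $\delta(\La)=2\omega(\La)$.

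The problem of generalizing this relation was posed in \cite[Section 4]{german_problems}. German had shown earlier that $\Pi$ is bounded away from zero on $\La\setminus\{\vec 0\}$ exactly when the facets and edge stars of one Klein polyhedron have bounded determinants \cite{german_2007}. Bigushev and German \cite{bigushev_german} then proved that
\begin{equation}\label{eq:BG}
  \omega(\La)\leq\tfrac23\,\delta(\La)\qquad\text{for }d=3.
\end{equation}
They observed that a vertex with large $\det\starv$ need not have small $\Pi(\vec v)$. With a view to reversing \eqref{eq:BG}, they asked two questions. Does a large $\det\starv$ force a nearby vertex with small $\Pi$? Is there another integer affine invariant of the edge star that controls $\Pi(\vec v)$ from both sides? The survey \cite[Section 7.3]{german_survey} likewise asks for a characteristic that would turn \eqref{eq:BG} into an equality.

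We give such a characteristic in every dimension, and we find the best possible reverse inequality for $\delta(\La)$. The answer to the first question is positive, and the answer to the second is negative.

\section{Statement of the main results}

\begin{definition}\label{def:ang}
  The \emph{integer angle} at a vertex $\vec v$ with primitive edge vectors $\vec r_1,\ldots,\vec r_k$ is
  \[
    \ang(\vec v)=d!\,\vol\Big\{\vec u\in\R^d\,\Big|\,\langle\vec u,\vec v\rangle\leq1,\ \langle\vec u,\vec r_i\rangle\geq0\text{ for }i=1,\ldots,k\Big\}.
  \]
\end{definition}

This is a rational number that can be read off the facets meeting at $\vec v$. Let $\vec n_j$ be their inner normals, taken primitive in the dual lattice $\La^\ast$. Then $h_j=\langle\vec n_j,\vec v\rangle$ are the integer distances from these facets to the origin, and
\[
  \ang(\vec v)=\sum\frac{|\det(\vec n_{j_1},\ldots,\vec n_{j_d})|}{h_{j_1}\cdots h_{j_d}}\,,
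\]
where the sum runs over any triangulation, with rays $\vec n_j$, of the cone that they generate. For $d=2$ both distances equal $1$, and we recover the usual integer angle. The set in Definition \ref{def:ang} is the pyramid over a facet of the polar of the Klein polyhedron. Such facets were used in \cite{german_2007}.

\begin{theorem}\label{t:formula}
  For each $d\geq2$ there is $c_d>0$ such that, for every irrational lattice $\La\subset\R^d$ and every $\vec v\in\cV$,
  \begin{equation}\label{eq:two_sided}
    c_d\leq\ang(\vec v)\,\Pi(\vec v)^d\leq1.
  \end{equation}
  Moreover,
  \begin{equation}\label{eq:formula}
    \omega(\La)=\frac1d\limsup_{\substack{\vec v\in\cV \\ |\vec v|\to\infty}}\frac{\log(\ang(\vec v))}{\log|\vec v|}\,.
  \end{equation}
\end{theorem}

The other classical consequences of \eqref{eq:perron} carry over as well.

\begin{corollary*}
  The function $\Pi$ is bounded away from zero on $\La\setminus\{\vec 0\}$ if and only if the integer angles are bounded. If $\varphi$ is positive, continuous and increases to infinity, then for almost every $\La$ the inequality $\ang(\vec v)\geq\varphi(\log|\vec v|)$ holds for finitely or infinitely many vertices according as $\int^\infty t^{d-2}\varphi(t)^{-1}dt$ converges or diverges.
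\end{corollary*}

We turn to the determinants. For $\omega\geq0$ put
\[
  F_d(\omega)=\frac{d(d-1)^2\omega}{1-d(d-2)\omega}+\frac{d(d-2)\omega}{1+d\omega}
  \qquad\text{if }\ d(d-2)\omega<1,
\]
and $F_d(\omega)=\infty$ otherwise. Note that $F_2(\omega)=2\omega$.

\begin{theorem}\label{t:reverse}
  Every irrational lattice $\La\subset\R^d$, $d\geq3$, satisfies
  \[
    \delta(\La)\leq F_d\big(\omega(\La)\big).
  \]
\end{theorem}

\begin{theorem}\label{t:sharp}
  For each $d\geq3$ and each real $\omega\geq0$ there is an irrational lattice $\La\subset\R^d$ with $\omega(\La)=\omega$ and $\delta(\La)=F_d(\omega)$.
\end{theorem}

Thus $\delta(\La)$ bounds $\omega(\La)$ from below, but not linearly. No rate of growth of the determinants forces $\omega(\La)$ to exceed $1/(d(d-2))$. The same threshold occurs in the transference inequality of \cite{german_2017}. For $d=3$ and $\omega=\omega(\La)<1/3$, Theorem \ref{t:reverse} and \eqref{eq:BG} give
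\[
  \frac32\,\omega\leq\delta(\La)\leq\frac{12\omega}{1-3\omega}+\frac{3\omega}{1+3\omega}\,.
\]

We use the following standard facts (see \cite{cassels}): Minkowski's two theorems; the covering radius of a lattice is at most a constant times its last successive minimum; and the product of the covering radius and the length of the shortest nonzero dual vector is bounded. We refer to the last fact as \emph{transference}. The constants here, and those implied by $\ll$ and $\asymp$, depend only on $d$ unless stated otherwise.

\section{Proof of Theorem \ref{t:formula}}

First we check that vertices suffice for computing $\omega(\La)$.

\begin{lemma}\label{l:vertices}
  Every vertex satisfies $\Pi(\vec v)\leq1$. For every nonzero $\vec x\in\La$ there is $\vec v\in\cV$ with $\Pi(\vec v)\leq\Pi(\vec x)$ and $|v_j|\leq d|x_j|$ for all $j$.
\end{lemma}

\begin{proof}
  If $\vec y\in\La$ and $|y_j|<|v_j|$ for all $j$, then $\vec v\pm\vec y$ lie in the orthant of $\vec v$, so $\vec y=\vec 0$. Minkowski's theorem now gives the first claim. For the second, take a vertex at which $\sum_jy_j/x_j$ is minimal on the Klein polyhedron containing $\vec x$. Then $\sum_jv_j/x_j\leq d$, and it remains to compare the arithmetic and geometric means.
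\end{proof}

Lattice points have arbitrarily small nonzero coordinates, so $\cV$ is infinite by the lemma. The lemma also shows that the upper limit defining $\omega(\La)$ may be taken over $\cV$. Hence \eqref{eq:formula} follows from \eqref{eq:two_sided}.

Fix a vertex $\vec v$ and apply the operator $\diag(1/v_1,\ldots,1/v_d)$. It takes $\La$ to a lattice $\La_{\vec v}$ of covolume $\Pi(\vec v)^{-d}$, and $\vec v$ to the vertex $\vec 1=(1,\ldots,1)$ of the Klein polyhedron $\cK$ of $\La_{\vec v}$ in the positive orthant. Let $\vec p_1,\ldots,\vec p_k$ be the images of $\vec r_1,\ldots,\vec r_k$, and let $\cC$ be the cone they generate. Since $\vec 1+\vec p_j\in\cK$, all coordinates of $\vec p_j$ exceed $-1$. The cone $\cC$ is closed, contains no line, and contains $\cK-\vec 1$. In particular it contains every lattice point of the positive orthant, and hence the whole orthant.

We have $\ang(\vec v)\Pi(\vec v)^d=d!\vol\cN$, where
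\[
  \cN=\Big\{\vec u\in\R^d\,\Big|\,\langle\vec u,\vec 1\rangle\leq1,\ \langle\vec u,\vec x\rangle\geq0\text{ for all }\vec x\in\cC\Big\}.
\]
As $\cC$ contains the orthant, $\cN$ lies in the standard simplex. This is the upper bound in \eqref{eq:two_sided}. For the lower bound we show that $\cC$ is uniformly far from containing a line. We use Dirichlet's theorem much as Hensley \cite{hensley} and Lagarias and Ziegler \cite{lagarias_ziegler} do for lattice polytopes.

\begin{proposition}\label{p:pointed}
  There is $\kappa\in(0,1)$, depending only on $d$, such that $|\vec x|\geq\kappa$ for every $\vec x\in\conv\big(\vec p_1/|\vec p_1|,\ldots,\vec p_k/|\vec p_k|\big)$.
\end{proposition}

\begin{proof}
  Put $n=d+1$, $R_0=1$, $R_{s+1}=(4nR_s)^{n+2}$ and $\kappa=1/R_{n+1}$. Suppose that the claim fails. By Carath\'eodory's theorem,
  \[
    \Big|\sum\lambda_j\vec p_j\Big|<\kappa,\qquad\sum\lambda_j|\vec p_j|=1,\qquad\lambda_j>0,
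  \]
  where $j$ runs over at most $n$ indices.

  \paragraph{Step 1. A gap between the lengths.}

  One of the intervals $(R_s,R_{s+1}]$, $0\leq s\leq n$, contains none of these $|\vec p_j|$. Denote it by $(R,R']$. Call $\vec p_j$ short if $|\vec p_j|\leq R$, and long otherwise. Let $\vec a$ and $\vec b$ be the sums of $\lambda_j\vec p_j$ over the short and the long vectors respectively. The coefficients of the long vectors add up to at most $1/R'$. So $b_i\geq-1/R'$, and
  \begin{equation}\label{eq:a_small}
    a_i\leq2/R',\qquad i=1,\ldots,d.
  \end{equation}

  \paragraph{Step 2. The weight of the short vectors.}

  Let $\nu$ be the sum of $\lambda_j|\vec p_j|$ over the short vectors. The coordinates of a long vector $\vec p_j$ add up to at least $|\vec p_j|-d$. Therefore
  \[
    d/R'\geq\sum_i(a_i+b_i)\geq-d\nu+(1-\nu)-d/R',
  \]
  which gives $\nu\geq1/(2n)$. So there are short vectors, and the largest of their coefficients, say $\lambda$, is at least $1/(2n^2R)$.

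  \paragraph{Step 3. Passing to integer coefficients.}

  Let $Q=4nR$. By Dirichlet's theorem there are integers $q$ and $m_j$ with $1\leq q\leq Q^n$ and $|q\lambda_j/\lambda-m_j|\leq1/Q$ for all short $\vec p_j$. The $m_j$ are nonnegative, and one of them equals $q$. Hence $\vec y=\sum m_j\vec p_j$ is a nonzero lattice point of $\cC$. By \eqref{eq:a_small},
  \[
    y_i\leq\frac{2q}{\lambda R'}+\frac{nR}Q\leq\frac{4n^2R}{Q^2}+\frac14\leq\frac12\,.
  \]
  Thus $\vec 1-\vec y\in\cK$, so that $-\vec y\in\cC$. This is impossible, because $\cC$ contains no line.
\end{proof}

By Proposition \ref{p:pointed} and the separation theorem, there is a vector $\vec u_0$ of $\ell^1$-norm $1$ with $\langle\vec u_0,\vec p_j\rangle\geq\kappa|\vec p_j|$ for all $j$. Then $\cN$ contains the $\ell^1$-ball of radius $\kappa/2$ centred at $\vec u_0/2$, whose volume is $\kappa^d/d!$. Theorem \ref{t:formula} is proved, with $c_d=\kappa^d$.

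The first part of the Corollary follows from \eqref{eq:two_sided} and Lemma \ref{l:vertices}. For the second part, recall the theorem of Kleinbock and Margulis \cite{km_1999}. If $f$ is positive, continuous and non-increasing, then for almost every $\La$ the inequality $\Pi(\vec x)^d\leq|\vec x|f(|\vec x|)$ has finitely or infinitely many solutions in $\La$ according as $\int^\infty(\log t)^{d-2}f(t)\,dt$ converges or diverges. In the case of convergence take $f(t)=1/(t\varphi(\log t))$ and use \eqref{eq:two_sided}. In the case of divergence take $f(t)=c_d/(t\varphi(\log t+\log d))$ and use Lemma \ref{l:vertices} as well. The vertices so obtained satisfy $\Pi(\vec v)\to0$, so there are infinitely many of them.

\section{Proof of Theorem \ref{t:reverse}}

The theorem rests on the following local statement: a long edge produces a lattice point with a small product of coordinates.

\begin{proposition}\label{p:long_edge}
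  Let $d\geq3$, let $\vec r$ be a primitive edge vector at $\vec v\in\cV$, and suppose that $|r_i/v_i|=\Pi(\vec v)^{-d}\,t^{d-2}$ for some $i$ and some $t\geq1$. Then there is a nonzero $\vec z\in\La$ with
  \[
    |z_i|\ll|r_i|,\qquad|z_j|\ll|v_j|/t\quad(j\neq i).
  \]
  In particular, $\Pi(\vec z)^d\ll1/t$.
\end{proposition}

\begin{proof}
  Assume that $i=1$ and pass to $\La_{\vec v}$. Let $\vec p$ be the image of $\vec r$, and let $\vec w=\vec 1+\vec p$. Since $|p_1|\geq1$ and $p_1>-1$, the number $p_1$ is positive.

  \paragraph{Step 1. An empty box.}

  The box $\cB=\{\vec x\,|\,0<x_j<1+w_j\text{ for all }j\}$ contains no lattice points other than $\vec 1$ and $\vec w$. Indeed, if $\vec y$ is a lattice point of $\cB$, then $\vec y$ and $\vec 1+\vec w-\vec y$ lie in $\cK$, and their midpoint lies on an edge. So both lie on this edge. They are therefore $\vec 1+m\vec p$ and $\vec 1+(1-m)\vec p$ with nonnegative integers $m$ and $1-m$.

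  It follows that no lattice point $\vec y$ satisfies $|y_1|<p_1$ and $0<y_j<1$ for $j\geq2$. Otherwise $\vec y$ (if $y_1>0$) or $\vec w+\vec y$ (if $y_1\leq0$) would be a third lattice point of $\cB$. Dividing the first coordinate by $p_1$, we get a lattice $\Ga$ of covolume $t^{2-d}$ with no points in
  \[
    \cE=\Big\{\vec x\in\R^d\,\Big|\,|x_1|<1,\ 0<x_j<1\text{ for }j\geq2\Big\}.
  \]
  We need a nonzero $\vec z\in\Ga$ with $|z_1|\ll1$ and $|z_j|\ll1/t$ for $j\geq2$. Let $C$ be a large constant. If $t\leq C$, Minkowski's theorem provides such a point, so assume that $t>C$.

  \paragraph{Step 2. A hyperplane section.}

  By transference, $\Ga^\ast$ has a primitive vector of length $\ll1$. Let $\cH$ be the hyperplane orthogonal to it. The lattice $\Ga\cap\cH$ has covolume $\ll t^{2-d}$. Let $\vec n$ be a Euclidean unit normal to $\cH$, put $\nu=|n_1|$, and set
  \[
    \cQ_s=\Big\{\vec x\in\cH\,\Big|\,|x_1|\leq1,\ |x_j|\leq s\text{ for }j\geq2\Big\}.
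  \]
  Then
  \begin{equation}\label{eq:section}
    \vol_{d-1}\cQ_s\gg s^{d-2}\qquad\text{for }\nu\leq s\leq1.
  \end{equation}
  This is clear if $\nu\geq1/2$. Otherwise we may suppose that $|n_d|\gg1$. Then, for a small constant $c$, the set $\cQ_s$ contains all points of $\cH$ with $|x_1|\leq c$ and $|x_2|,\ldots,|x_{d-1}|\leq cs$.

  If $\nu\leq C/t$, then by \eqref{eq:section} and Minkowski's theorem $\cQ_{C/t}$ contains the required point.

  \paragraph{Step 3. The remaining case.}

  Let $\nu>C/t$. The point $\vec y\in\cH$ with $y_2=\ldots=y_d=\nu/(2d)$ has $|y_1|\leq1/2$. Hence $\vec y+(4d)^{-1}\cQ_\nu$ lies in $\cE$ and contains no points of $\Ga$. So the successive minima of $\cQ_\nu$ with respect to $\Ga\cap\cH$ satisfy $\lambda_{d-1}\gg1$. By Minkowski's second theorem and \eqref{eq:section},
  \[
    \lambda_1^{d-2}\ll\lambda_1\cdots\lambda_{d-1}\ll(\nu t)^{2-d}.
  \]
  A point $\vec z$ realizing $\lambda_1$ has $|z_1|\leq\lambda_1\ll1$ and $|z_j|\leq\nu\lambda_1\ll1/t$ for $j\geq2$.
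\end{proof}

Proposition \ref{p:long_edge} answers the first question of \cite{bigushev_german}. By Step 1, the points $\vec 1+\vec p_j$ are at distance at least $1$ from each other. So if $\det\starv$ is large and $\Pi(\vec v)$ is not small, then $t$ is large for some $\vec r$ and $i$. Lemma \ref{l:vertices} then gives a vertex $\vec v'$ with $\Pi(\vec v')^d\ll1/t$. It is near $\vec v$ in the sense that $|v'_i|\ll|r_i|$ and $|v'_j|\ll|v_j|$ for $j\neq i$.

We now prove the theorem. We may assume that $\omega(\La)<\gamma<1/(d(d-2))$ for some $\gamma$. Then $\Pi(\vec x)\gg|\vec x|^{-\gamma}$ on $\La\setminus\{\vec 0\}$. For the rest of this section, constants may depend on $\La$ and $\gamma$.

Take a vertex $\vec v$ with $R=|\vec v|$ large, and write $|v_i|=R^{\alpha_i}$. Then $\alpha_i\leq1$ and $\sum\alpha_i\leq0$. Let $t_i\geq1$ be the least number such that $|r_i/v_i|\leq\Pi(\vec v)^{-d}t_i^{d-2}$ for all primitive edge vectors $\vec r$ at $\vec v$. If $t_i>1$, Proposition \ref{p:long_edge} gives
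\[
  t_i\ll|\vec z|^{d\gamma}\ll\max\big(R^{\alpha_i+d\gamma}t_i^{d-2},\,R/t_i\big)^{d\gamma}.
\]
Hence in all cases
\[
  t_i\ll R^{g(\alpha_i)},\qquad
  g(\alpha)=\max\bigg(\frac{d\gamma(\alpha+d\gamma)}{1-d(d-2)\gamma}\,,\ \frac{d\gamma}{1+d\gamma}\bigg).
\]
The function $g$ is convex and non-decreasing. The vertices of the simplex defined by $\alpha_i\leq1$ and $\sum\alpha_i=0$ are the permutations of $(1,\ldots,1,1-d)$. So $\sum g(\alpha_i)\leq(d-1)g(1)+g(1-d)$. Each term of $\det\starv$ is at most $d!\,\Pi(\vec v)^{-d(d-1)}(t_1\cdots t_d)^{d-2}$. This is $\ll R^{F_d(\gamma)}$, because
\begin{equation}\label{eq:F_identity}
  d(d-1)\gamma+(d-2)\bigg((d-1)\,\frac{d\gamma(1+d\gamma)}{1-d(d-2)\gamma}+\frac{d\gamma}{1+d\gamma}\bigg)=F_d(\gamma).
\end{equation}

It remains to count the edges, which we do by the dyadic argument of Hayes and Larman \cite{hayes_larman}. The points $\vec w=\vec v+\vec r$ satisfy $|\vec w|\leq R^{O(1)}$ and $\Pi(\vec w)\gg|\vec w|^{-\gamma}$. So $\log|w_j|=O(\log R)$ for all $j$. Two such points $\vec w\neq\vec w'$ cannot satisfy $|w'_j|<2|w_j|$ for all $j$. Otherwise $\vec w$ would be the midpoint of two points $\vec w'$ and $2\vec w-\vec w'$ of the polyhedron, and $\vec w'$ would lie on the same edge as $\vec w$. Thus there are $O\big((\log R)^d\big)$ edges, and $\delta(\La)\leq F_d(\gamma)$. Letting $\gamma\to\omega(\La)$ proves Theorem \ref{t:reverse}.

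\section{Proof of Theorem \ref{t:sharp}}

For $\omega=0$ almost every lattice will do, by Theorem \ref{t:reverse}. Fix $\omega>0$ and put $\psi=\omega/(1+\omega)$.

Let $\sigma$ range over the points of $\Z^d$ with zero sum of coordinates. Put $\sigma^+=\max_j\sigma_j$ and $D_\sigma=\diag(e^{-\sigma_1},\ldots,e^{-\sigma_d})$. Let $\ell(\La)$ be the length of the shortest nonzero vector of $\La$. We say that $\La$ is \emph{good at} $\sigma$ if
\[
  \ell(D_\sigma\La)>\exp\big(-\psi\sigma^+-\sqrt{\sigma^+}\big).
\]
A lattice that is good at all but finitely many $\sigma$ is irrational, because $\psi<1$. It also satisfies $\omega(\La)\leq\omega$. To see this, given $\vec x\in\La$, take $\sigma_j=\log(|x_j|/\Pi(\vec x))+O(1)$, so that $|D_\sigma\vec x|\asymp\Pi(\vec x)$.

Put $E_H=\diag(H,\ldots,H,H^{1-d})$. We call $\La$ \emph{typical} if $\log\ell(D_\sigma\La)=o(\sigma^+)$ and $\Z^d$ is a limit point of $E_H^{-1}\La$ as $H\to\infty$. Almost every lattice is typical. The first property follows from the Borel--Cantelli lemma, since the lattices with $\ell<t$ have measure $O(t^d)$. The second follows from the ergodicity of the flow.

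Call a number $\tau\geq0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
  \tau\big(1-d(d-2)\omega\big)\leq d\omega(1+d\omega).
\end{equation}
Given such a $\tau$ and $R>1$, put
\[
  \tau_1=\ldots=\tau_{d-1}=\tau,\qquad\tau_d=\frac{d\omega}{1+d\omega}\,,\qquad\e_i=R^{-d\omega-(d-1)\tau_i}.
\]
An \emph{$(R,\tau)$-configuration} in $\La$ consists of a vertex $\vec v$ of the Klein polyhedron in the positive orthant and linear forms $f_1,\ldots,f_d$, integer-valued on $\La$, such that

1) $v_1\asymp\ldots\asymp v_{d-1}\asymp R$ and $v_d\asymp R^{1-d-d\omega}$;

2) $f_i(\vec v)=1$ and $f_i(\vec x)=\sum_jm_{ij}x_j/v_j$, where the numbers $m_{ij}$ ($j\neq i$) and $-m_{ii}/\e_i$ are positive and $\asymp1$.

\begin{proposition}\label{p:insertion}
  Let $\La_0$ be a typical lattice that is good at all $\sigma$ with $\sigma^+\geq T_0$. Let $\cU$ be a neighbourhood of $\La_0$, and let $\tau$ be admissible. Then there are arbitrarily large $R$ for which $\cU$ has an open subset with two properties. All its lattices have an $(R,\tau)$-configuration, and one of them is typical and good at all $\sigma$ with $\sigma^+\geq T_0$.
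\end{proposition}

Let us deduce the theorem. Start with any typical lattice and apply the proposition repeatedly. If $d(d-2)\omega<1$, always use the $\tau$ that gives equality in \eqref{eq:admissible}. Otherwise use $\tau=n$ at the $n$-th step. After that step, pass to a compact neighbourhood of the new lattice, inside the open subset, in which all lattices are good for $T_0\leq\sigma^+\leq n$. A lattice $\La$ common to these neighbourhoods is good whenever $\sigma^+\geq T_0$, and it has configurations with $R\to\infty$. So it is irrational, and by 1) we have $\omega(\La)=\omega$.

Consider one of these configurations. The edges at $\vec v$ generate a cone containing the orthant, and $f_i$ is negative on the $i$-th positive half-axis. So $f_i(\vec r^{(i)})<0$ for some primitive edge vector $\vec r^{(i)}$. The point $\vec w=\vec v+\vec r^{(i)}$ lies in the orthant and has $f_i(\vec w)\leq0$. Writing $X_i=w_i/v_i$, we get
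\begin{equation}\label{eq:near_axis}
  0<w_j/v_j\ll\e_iX_i\quad(j\neq i),\qquad\Pi(\vec w)^d\ll R^{-d\omega}\e_i^{d-1}X_i^d.
\end{equation}
Also $|\vec w|\ll RX_i$ if $i<d$, and $|\vec w|\ll\e_dRX_d$ if $i=d$. For any $\gamma>\omega$ we have $\Pi(\vec w)\gg|\vec w|^{-\gamma}$, with a constant depending on $\La$ and $\gamma$. Hence
\[
  X_i^{d(1+\gamma)}\gg R^{d^2\omega-d\gamma+(d-1)^2\tau}\quad(i<d),\qquad
  (\e_dRX_d)^{1+\gamma}\gg R^{(1+\omega)(1-\tau_d)}.
\]
Letting $\gamma\to\omega$, we find that
\[
  X_i\geq R^{d\omega+(d-2)\tau_i-o(1)}
\]
for $i=d$, and also for $i<d$ if \eqref{eq:admissible} is an equality. If instead $\tau\to\infty$, then $\log X_i/\log R\to\infty$ for $i<d$. In both cases all $X_i$ tend to infinity. By \eqref{eq:near_axis}, the matrix with entries $r^{(i)}_j/(v_jX_i)$ tends to the identity, so
\[
  \det\starv\geq|\det(\vec r^{(1)},\ldots,\vec r^{(d)})|\asymp R^{-d\omega}X_1\cdots X_d.
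\]
In view of \eqref{eq:F_identity}, this gives $\delta(\La)\geq F_d(\omega)$. The opposite inequality is Theorem \ref{t:reverse}.

\begin{proof}[Proof of Proposition \ref{p:insertion}]
  Let $H\to\infty$ along a sequence with $E_H^{-1}\La_0\to\Z^d$, and put $R=H^{1+d\omega}$. All the terms $o(1)$ refer to this limit. We write $\vec x=(\vec x',x_d)$, and $\vec e_1,\ldots,\vec e_d$ is the standard basis.

  \paragraph{Step 1. An auxiliary lattice.}

  We can write $\La_0=E_HPU\Z^d$. Here $U(\vec x',x_d)=(\vec x'+x_d\boldsymbol\beta,x_d)$ with $\boldsymbol\beta\to\vec 0$, the matrix $P$ tends to the identity, and its last column is proportional to $\vec e_d$. Let $\boldsymbol\theta\in\R^{d-1}$ have coordinates $2^{j/(d-1)}$, $1\leq j<d$. They form a basis of a number field, so $|\langle\boldsymbol\theta,\vec n'\rangle|\gg|\vec n'|^{2-d}$ for nonzero $\vec n'\in\Z^{d-1}$. Let $\La_1$ consist of the points
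  \[
    \vec x(\vec n)=\Big(H\vec y,\ H^{1-d}\big(n_d+\varkappa\langle\boldsymbol\theta,\vec y\rangle\big)\Big),
    \qquad\vec y=\vec n'+n_d\boldsymbol\beta,\quad\vec n\in\Z^d.
  \]
  Put $N=[R/H]$ and $\vec v=\vec x(N,\ldots,N,-1)$. Choose $\varkappa$ so that
  \[
    v_d=H^{1-d}\e_d=R^{1-d-d\omega}.
  \]
  Then $\varkappa\asymp H/R$, and $v_j\sim R$ for $j<d$. The nonzero points with $n_d=0$ satisfy
  \begin{equation}\label{eq:layer}
    |\vec x'|\geq H,\qquad|x_d|\gg R^{-1}|\vec x'|^{2-d}.
  \end{equation}

  We claim that $\La_1\to\La_0$ and that, with a constant independent of $H$,
  \begin{equation}\label{eq:ray}
    \ell(E_Y^{-1}\La_1)\gg Y^{-\psi}\qquad\text{for }1\leq Y\leq R^{1+\omega}.
  \end{equation}
  We have $\La_1=E_HP_1U\Z^d$, where $P_1$ has the same properties as $P$. For $Y\leq H$, the matrix $E_{H/Y}P_1P^{-1}E_{H/Y}^{-1}$ takes $E_Y^{-1}\La_0$ to $E_Y^{-1}\La_1$, and it tends to the identity uniformly in $Y$. Since $\La_0$ is typical, this proves the claim in that range.

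  Let $Y>H$ and $Z=Y^{1-\psi}\leq R$. We must show that a nonzero $\vec x\in\La_1$ with $|\vec x'|\leq cZ$, where $c$ is a small constant, has $Y^{d-1}|x_d|\gg Y^{-\psi}$. If $n_d\neq0$, then $|x_d|\geq H^{1-d}/2$, which suffices. If $n_d=0$, then $H\leq Z$ by \eqref{eq:layer}. So $R\leq Z^{1+d\omega}$, and $|x_d|\gg Z^{1-d-d\omega}=Y^{1-d-\psi}$. This proves \eqref{eq:ray}.

  \paragraph{Step 2. A family of lattices with configurations.}

  Let $V=\diag(v_1,\ldots,v_d)$ and $\Ga=V^{-1}\La_1$. The function $-n_d$ on $\Ga$ is given by a vector $\vec u_d\in\Ga^\ast$ with $\langle\vec u_d,\vec 1\rangle=1$. Its first $d-1$ coordinates are positive and $\asymp1$, and its last coordinate is $-\e_d$.

  Every point of $\Ga$ is congruent modulo $\vec 1$ to a point orthogonal to $\vec u_d$. By \eqref{eq:layer}, a nonzero point of this kind has length $\gg\max(s,R^{d\omega}s^{2-d})\geq R^{d\omega/(d-1)}$, where $s=|\vec x'|/R$. So the length of the shortest vector in the projection of $\Ga$ along $\vec 1$ tends to infinity. By transference, $\Ga^\ast$ is $o(1)$-dense in the hyperplane $\langle\vec u,\vec 1\rangle=1$. For $i<d$, choose $\vec u_i\in\Ga^\ast$ in this hyperplane with
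  \[
    \vec u_i=\frac{\vec 1-\vec e_i}{d-1}+o(1).
  \]

  Fix a small $\eta>0$ and put $\rho=v_d/R=R^{-d(1+\omega)}$. Note that $\rho=o(\e_d)$. Let $\cG$ be the parallelepiped of matrices $G$ whose columns $\vec a_1,\ldots,\vec a_d$ satisfy
  \begin{gather*}
    |\vec a_i'-\vec e_i'|\leq\eta,\qquad-2\e_i\leq\langle\vec u_i,\vec a_i\rangle\leq-\e_i\qquad(i<d),\\
    |\vec a_d'|\leq\eta\rho,\qquad|\langle\vec e_d,\vec a_d\rangle-1|\leq\eta.
  \end{gather*}
  For large $H$, both $G$ and $VGV^{-1}$ differ from the identity by $O(\eta)$. At the centre of $\cG$ they differ from it by $o(1)$. Let $\La_G$ be the lattice $VG^{-1}\Ga=(VGV^{-1})^{-1}\La_1$, rescaled to covolume $1$.

  The image of $\vec 1$ in $\La_G$ and the forms induced by $\vec u_1,\ldots,\vec u_d$ satisfy 1) and 2). Indeed, $m_{ij}=(1+O(\eta))\langle\vec u_i,\vec a_j\rangle$. Further, there are $d$ linearly independent vectors $\vec u\in\Ga^\ast$ close to $\vec 1/d$ with $\langle\vec u,\vec 1\rangle=1$. They are positive on all $\vec a_j$. So the induced forms are at least $1$ on the Klein polyhedron, and they all equal $1$ only at the image of $\vec 1$. This point is therefore a vertex, and every $\La_G$ has an $(R,\tau)$-configuration.

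  \paragraph{Step 3. Covolumes of sublattices.}

  In this step and the next, constants may depend on $\La_0$, $\omega$ and $\eta$, but not on $H$. Let $W\subset\La_1$ be a subgroup of rank $k$, $1\leq k<d$, and let $W_G$ be its image in $\La_G$. We claim that for every $\sigma$
  \begin{equation}\label{eq:covolume}
    \sup_{G\in\cG}\operatorname{covol}(D_\sigma W_G)\gg e^{-k\psi\sigma^+}.
  \end{equation}

  Let $\vec w=\sum_Lw_L\vec e_L$ be the exterior product of a basis of $W$. Put $A=\max_{L\not\ni d}|w_L|$ and $B=\max_{L\ni d}|w_L|$. Let $\vec b_j=V\vec a_j/v_j$ be the columns of $VGV^{-1}$. For a $k$-element set $I$ with complement $J$, the $I$-th Pl\"ucker coordinate of $W_G$ is, up to a factor close to $\pm1$, the number $\vec w\wedge\bigwedge_{j\in J}\vec b_j$. Let $S_I$ be the supremum of its absolute value over $\cG$. We show that, apart from one exceptional case,
  \begin{equation}\label{eq:S}
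    S_I\gg\max(A,B)\quad(d\notin I),\qquad S_I\gg\max(\rho A,B)\quad(d\in I).
  \end{equation}

  Suppose first that $|J|\geq2$ or $J=\{d\}$. For $i\in J\setminus\{d\}$, take arbitrary vectors $\vec c_i$ with $|\vec c_i-\vec e_i|\leq c\eta$, where $c$ is small, and let $\vec c_d=\vec a_d$. For $j\neq i$ we have $\langle\vec u_i,\vec c_j\rangle\asymp1$. So we can turn each $\vec c_i$ into a permitted column $\vec a_i$ by adding $O(c\eta)$ times another $\vec c_j$ with $j\in J$. This multiplies the exterior product by a number close to $1$. Hence, in bounding $S_I$ from below, we may let these $\vec a_i$ vary freely in cubes of radius $c\eta$.

  By multilinearity we may also replace each column by a difference of two of its possible values. Up to constant factors, we may thus take for $\vec b_i$, $i<d$, any of $\vec e_1,\ldots,\vec e_{d-1},\rho\vec e_d$, and for $\vec b_d$ any of $\vec e_1,\ldots,\vec e_d$. This gives \eqref{eq:S}.

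  The remaining sets $J=\{i\}$, $i<d$, occur only for $k=d-1$. Then $\vec w$ corresponds to a nonzero $\vec q\in\Ga^\ast$. Writing $S_j$ for $S_I$ with $J=\{j\}$, we have
  \[
    S_j=v_j^{-1}\sup|\langle\vec q,\vec a_j\rangle|,\qquad|\vec q|\asymp R\max(\rho A,B).
  \]
  The differences of permitted columns $\vec a_i$ cover a ball of radius $\eta$ in the hyperplane $\vec u_i^\perp$. So \eqref{eq:S} holds if, for every $i<d$, the angle between $\vec q$ and the line $\R\vec u_i$ exceeds a small constant depending on $d$. Otherwise we call $W$ \emph{exceptional}.

  Let us derive \eqref{eq:covolume} from \eqref{eq:S}. Define $Y$ by $Y^{1-d}=e^{\sigma_d}$. Then $\log Y$ is the mean of $\sigma_1,\ldots,\sigma_{d-1}$, so $Y\leq e^{\sigma^+}$. Choosing the elements of $I\setminus\{d\}$ with the smallest $\sigma_j$, we see that the left side of \eqref{eq:covolume} is
  \[
    \gg\max\Big(Y^{-k}\max(A,B),\ Y^{d-k}\max(\rho A,B)\Big).
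  \]
  Let $Y_0$ be the point of $[1,R^{1+\omega}]$ nearest to $Y$. Since $\rho=R^{-d(1+\omega)}$, the last expression is at least
  \[
    \max(Y_0^{-k}A,\,Y_0^{d-k}B)\asymp\operatorname{covol}(E_{Y_0}^{-1}W).
  \]
  By Minkowski's theorem and \eqref{eq:ray}, this is $\gg Y_0^{-k\psi}\geq e^{-k\psi\sigma^+}$.

  \paragraph{Step 4. The exceptional case.}

  Let $\vec q$ be nearly parallel to $\vec u_i$, $i<d$. Then $|\langle\vec q,\vec 1\rangle|\asymp|\vec q|$. The left side is an integer, so $|\vec q|\gg1$. It follows that $S_j\gg1/v_j$ for $j\neq i$. The differences of permitted columns $\vec a_i$ cover a ball of radius $\gg\e_i$ in $\R^d$, so $S_i\gg\e_i/v_i$.

  The left side of \eqref{eq:covolume} is $\asymp\max_je^{\sigma_j}S_j$. Write $e^{\sigma^+}=R^m$. Taking geometric means over all $j$ and over $j\neq i$, we get
  \[
    \max_je^{\sigma_j}S_j\gg\max\Big(R^{-(d-1)\tau/d},\ R^{(1+d\omega-m)/(d-1)}\Big).
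  \]
  If $d\psi m\geq\tau$, the first term is at least $R^{-(d-1)\psi m}$. If $d\psi m<\tau$, the second one is, because \eqref{eq:admissible} gives
  \[
    m\big(1-(d-1)^2\psi\big)=\frac{\psi m}\omega\big(1-d(d-2)\omega\big)\leq1+d\omega.
  \]
  This completes the proof of \eqref{eq:covolume}.

  \paragraph{Step 5. Choosing the lattice.}

  We use the following special case of \cite[Theorem 2.2]{kleinbock}, which refines the estimate of Kleinbock and Margulis \cite{km_1998}.

  \begin{nondiv}
    Let $\cG\subset\R^{d^2}$ be a parallelepiped, and let $0<\varrho\leq1$. Let $\Phi$ be a polynomial map of degree at most $d$, with values in $d\times d$ matrices, which is invertible at every point of the concentric $3^dd$-fold dilate of $\cG$. Suppose that $\sup_{\cG}\operatorname{covol}(\Phi(G)W)\geq\varrho^{\operatorname{rk}W}$ for every nonzero subgroup $W\subset\Z^d$. Then for every $\xi>0$ the set of $G\in\cG$ with $\ell(\Phi(G)\Z^d)\leq\xi\varrho$ has relative measure at most $C\xi^\alpha$. The constants $C,\alpha>0$ depend only on $d$.
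  \end{nondiv}

  Up to a scalar close to $1$, the lattice $D_\sigma\La_G$ equals $D_\sigma V\operatorname{adj}(G)\Ga$, so the theorem applies to it. Thus, if \eqref{eq:covolume} holds at $\sigma$ for all $W$ with some constant, then the proportion of $G\in\cG$ for which $\La_G$ is not good at $\sigma$ is
  \begin{equation}\label{eq:bad}
    O\big(e^{-\alpha\sqrt{\sigma^+}}\big).
  \end{equation}
  The implied constant depends only on $d$ and on the constant in \eqref{eq:covolume}. Note that \eqref{eq:bad} is summable over $\sigma$. Also, if $\ell(D_\sigma\La_G)\geq e^{-\psi\sigma^+}$ for at least one $G\in\cG$, then by Minkowski's theorem \eqref{eq:covolume} holds at $\sigma$ with a constant depending only on $d$.

  We choose the parameters in the following order. First take $T_1\geq T_0$ so large that $\ell(D_\sigma\La_0)>e^{-\psi\sigma^+}$ for $\sigma^+>T_1$, and that the sum of \eqref{eq:bad} over these $\sigma$, with the constant depending only on $d$, is less than $1/4$. Next take $\eta$ so small that, for large $H$, all $\La_G$ lie in $\cU$ and are good for $T_0\leq\sigma^+\leq T_1$. Then take $T_2\geq T_1$ so large that the sum of \eqref{eq:bad} over $\sigma^+>T_2$, with the constant from Steps 3 and 4, is less than $1/4$. Finally, take $H$ so large that the lattice at the centre of $\cG$, which tends to $\La_0$, satisfies $\ell(D_\sigma\La_G)>e^{-\psi\sigma^+}$ for $T_1<\sigma^+\leq T_2$.

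  Then for at least half of all $G\in\cG$ the lattice $\La_G$ is good whenever $\sigma^+\geq T_0$. The map $G\mapsto\La_G$ is a submersion. So almost all $\La_G$ are typical, and the image of the interior of $\cG$ is open. This image is the required subset of $\cU$.
\end{proof}

Theorem \ref{t:sharp} is proved.

\section{On invariants of the edge star}

Definition \ref{def:ang} involves the integer distances to the origin as well as the edge star. We show that for $d\geq3$ the edge star alone is not enough: one and the same star occurs both with $\Pi(\vec v)$ arbitrarily small and with $\Pi(\vec v)\asymp1$.

Take an integer $a\geq2$, and let $\Ga$ be the lattice of integer points whose coordinates are all congruent modulo $a$. Its covolume is $a^{d-1}$, and the vectors $\vec r_i=a\vec e_i$ are primitive in it. Let $\vec v$ be either of the points
\[
  \vec v'=(1,\ldots,1),\qquad\vec v''=\big(1,a+1,2a+1,\ldots,(d-1)a+1\big),
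\]
and let $\cC$ be the cone generated by $\vec v+\vec r_1,\ldots,\vec v+\vec r_d$.

We claim that every nonzero $\vec x\in\Ga\cap\cC$ satisfies $x_j\geq v_j$ for all $j$. The coordinates of $\vec x$ are positive integers, which settles the case $\vec v=\vec v'$. For $\vec v=\vec v''$, write $\vec x=\sum t_i(\vec v+\vec r_i)$ with $t_i\geq0$, and let $t=\sum t_i$. Then
\[
  (x_{i+1}-x_i)/a=t+t_{i+1}-t_i
\]
is a nonnegative integer. If it is positive for every $i$, the claim follows. Otherwise $\vec x=t(\vec v+\vec r_i)$ for some $i$. Since $d\geq3$, the coordinates of $\vec v+\vec r_i$ are coprime. So $t\geq1$, and the claim follows again.

Thus in both cases $\vec v$ is a vertex of $\conv(\Ga\cap\cC\setminus\{\vec 0\})$, and its edges are the segments $[\vec v,\vec v+\vec r_i]$. The two edge stars differ by a lattice translation. Now map $\cC$ linearly onto the positive orthant so that $\Ga$ acquires covolume $1$. Put $S=a+v_1+\ldots+v_d$. The generators of $\cC$ have determinant $a^{d-1}S$, and the coordinates of $\vec v$ with respect to them are $v_i/S$. So the value of $\Pi^d$ at the image of $\vec v$ is
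\[
  \frac{v_1\cdots v_d}{S^{d-1}}\,.
\]
For $\vec v'$ this equals $(a+d)^{1-d}$, while for $\vec v''$ it is $\asymp1$ as $a\to\infty$.

The part of $\cC$ where $x_j\leq v_j$ for some $j$ is bounded, and the points $\vec v+2\vec r_i$ lie outside $\cC$. So a slight generic enlargement of $\cC$ makes the lattice irrational, keeps the edge star, and changes $\Pi$ as little as we like. Hence no function of the edge star is large exactly when $\Pi(\vec v)$ is small. This answers the second question of \cite{bigushev_german} in the negative.

Two natural questions are not settled here.

\emph{Question 1:} What is the best constant $c_d$ in \eqref{eq:two_sided}? For $d=2$ it is $1/3$. For large $d$ our proof gives only a very small value.

\emph{Question 2:} What is the analogue of $F_d$ for the determinants of facets?

\end{document}
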